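\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs,hyperref}
\numberwithin{equation}{section}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Speed of rumors in P.A. random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how long the push--pull protocol takes to spread a rumor in the Barab\'asi--Albert graph with $n$ vertices and $m\ge2$ edges per vertex. In continuous time, the informed fraction jumps from $o(1)$ to $1-o(1)$ at time
\[
\Big(\frac{8\log n}{(m^2-1)\sum_{k\ge m}k^{-3}}\Big)^{1/2}.
\]
In particular, the $O(\sqrt{\log n})$ upper bound of Doerr, Fouz and Friedrich has the right order. In synchronous rounds the jump occurs at $2\log n/\log\log n$, which is twice the diameter. The last vertex is informed at time $(1+o(1))\log n$ in the first setting and $(1+o(1))\log n/\log(m(m+1))$ in the second.
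\end{abstract}
\maketitle

\section{Introduction}

Since the work of A.-L. Barab\'asi and R. Albert \cite{BA99}, preferential attachment models (PA-models) have been a standard testing ground for questions about large networks. A simple growth rule gives them both power-law degrees and short distances. Much of the interest in the second property comes from a practical question: how quickly does a piece of news travel through such a network?

The usual proxy for the answer is the diameter. Alves, Ribeiro and Sanchis \cite{ARS19}, for example, point to the spread of rumors when they take up the diameter of PA-graphs with edge-steps. They describe it as the outcome of a competition between hubs, which shorten distances, and vertices of low degree, which lengthen them. For the affine PA-models with at least two edges per vertex, the first order of the diameter is now known in every regime \cite{BR04,CGH19,HZ25,DGLZ25}.

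However, distance measures the speed of a rumor only if a vertex can talk to all its neighbors at once. When each vertex makes calls at a bounded rate, a hub is slow to use any particular edge, and the diameter no longer gives the answer. In this paper we compute the spreading time itself, for the push--pull protocol on the Barab\'asi--Albert graph. The vertices of low degree turn out to set the speed, because they carry the rumor from one hub to the next.

We say that an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one as $n\to\infty$. We define the graph and the protocols first, and then discuss the results.

\subsection{Preferential attachment model and the push--pull protocols}
We use the formulation of Bollob\'as and Riordan \cite{BR04}. Fix $m\ge2$ and start from one vertex with a loop. At step $k\ge2$, add the vertex $k$ and one edge from it. The other end of this edge is $j<k$ with probability $\mathrm{degree}(j)/(2k-1)$, and is $k$ itself with probability $1/(2k-1)$. After $mn$ steps, merge the vertices in consecutive blocks of $m$. The result is a multigraph $G_n$ on $[n]=\{1,\dots,n\}$. We write $D(v)$ for the degree of $v$ in $G_n$, a loop counting twice.

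A vertex $v$ makes a \emph{call} by choosing one of its $D(v)$ half-edges uniformly. If either end of the chosen edge knew the rumor before the call, both know it afterwards. There are two standard ways to schedule the calls.
\begin{itemize}
\item \emph{Asynchronous protocol} \cite{BGPS06}: each vertex calls at the times of its own Poisson process of rate one.
\item \emph{Synchronous protocol} \cite{KSSV00}: in each round $t=1,2,\dots$ all vertices call simultaneously. A vertex informed in round $t$ can pass the rumor on from round $t+1$.
\end{itemize}
The rumor starts at a uniformly chosen vertex $U$. We let $I_t$ be the set of vertices informed by time $t$, and $T_n=\inf\{t: I_t=[n]\}$.

\subsection{Timing the rumor}
Chierichetti, Lattanzi and Panconesi \cite{CLP11} proved that $T_n=O(\log^2n)$ for the synchronous protocol. Doerr, Fouz and Friedrich \cite{DFF11} found the order $T_n=\Theta(\log n)$. They also showed that it drops to $\log n/\log\log n$ for a modified protocol in which a vertex never repeats its previous call. In \cite{DFF12} they proved that the asynchronous protocol informs $n-o(n)$ vertices in time $O(\sqrt{\log n})$, far below the diameter $(1+o(1))\log n/\log\log n$ found in \cite{BR04}.

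On Chung--Lu graphs, Fountoulakis, Panagiotou and Sauerwald \cite{FPS12} showed that the asynchronous protocol needs only bounded time to inform most of the giant component when the degree exponent lies in $(2,3)$. The Barab\'asi--Albert graph sits at the critical exponent $3$. We know of no earlier lower bound showing that the asynchronous time diverges there, and distances do not provide one.

\subsubsection{Bounds for the spreading time}
Define
\[
\zeta_m=\sum_{k\ge m}\frac1{k^3},\qquad \alpha=\frac{m^2-1}{2}\,\zeta_m,
\]
and
\[
t_n=\begin{cases}2\sqrt{\alpha^{-1}\log n}&\text{for the asynchronous protocol},\\[2pt]
2\log n/\log\log n&\text{for the synchronous protocol}.\end{cases}
\]

\begin{theorem}[Lower bound on the spreading time]\label{t:lower}
For both protocols, every $m\ge2$ and every $\gamma\in(0,1)$,
\[
|I_{(1-\gamma)t_n}|/n\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

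The next theorem shows that this bound is attained.

\begin{theorem}[Upper bound on the spreading time]\label{t:upper}
For both protocols, every $m\ge2$ and every $\gamma>0$,
\[
|I_{(1+\gamma)t_n}|/n\longrightarrow1\quad\text{in probability}.
\]
\end{theorem}

For $m=2$, the asynchronous time is $\sqrt{8\log n/(3\zeta(3)-3)}\approx3.63\sqrt{\log n}$, where $\zeta$ is Riemann's function. The synchronous time is twice the diameter for every $m$, and no modification of the protocol is needed to achieve it.

\subsubsection{The last vertex}
Informing everyone takes longer, and the delay is caused by small sets of vertices that happen not to call out.

\begin{theorem}[Broadcast time]\label{t:all}
Let $m\ge2$. Put $\beta=1$ for the asynchronous protocol and $\beta=\log(m(m+1))$ for the synchronous one. Then
\[
T_n/\log n\longrightarrow1/\beta\quad\text{in probability}.
\]
\end{theorem}

Together, the three theorems give the following first-order asymptotics.
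\begin{center}
\begin{tabular}{lcc}
\toprule
&almost all vertices&all vertices\\
\midrule
asynchronous&$2\sqrt{\alpha^{-1}\log n}$&$\log n$\\
synchronous&$2\log n/\log\log n$&$\log n/\log(m(m+1))$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Main technical ideas}
A young vertex attached to two hubs can pull the rumor from one and push it to the other. This mechanism is already used for the upper bounds in \cite{DFF11,DFF12}. We show that nothing else contributes to first order, and we compute its exact effect.

For Theorem~\ref{t:lower} we count the routes along which the rumor can travel, recording who makes each call. A hub that makes no call contributes a logarithmic factor, and a caller contributes a bounded one. The count is truncated in the spirit of Dereich, M\"onch and M\"orters \cite{DMM12,DMM17}. Our barrier depends on the time at which a vertex is reached and is quadratic in that time. A renewal inequality then produces the constant $\alpha$.

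For Theorem~\ref{t:upper} we keep only the young vertices with two edges to old ones. They form a Poisson random graph on the old vertices. Sellke's threshold construction for epidemics \cite{Sel83} reduces the spread on this graph to one scalar integral inequality. It shows that when $e^x$ vertices are informed, $x$ grows at speed about $\sqrt{2\alpha\min(x,\log n-x)}$.

For Theorem~\ref{t:all} we reverse time and find the small sets that are hardest to leave. A similar split into a bulk time and a local waiting time appears in the study of flooding in \cite{ADL13}.

\subsection{Organization}
Section~\ref{s:tech} recalls a construction of $G_n$ with conditionally independent edges and proves the degree estimates. Theorems~\ref{t:lower}, \ref{t:upper} and~\ref{t:all} are proved in Sections~\ref{s:lower}, \ref{s:upper} and~\ref{s:all}. Section~\ref{s:final} lists what remains open.

\subsection{Notation}
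The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. A subscript indicates dependence on a parameter. We write $(m)_0=1$, $(m)_1=m$ and $(m)_2=m(m-1)$. Loops and double edges count as cycles. The vertex $U'$ is uniform on $[n]$ and independent of everything else, so that $\Ed|I_t|/n=\Pd(U'\in I_t)$.

\section{Technical estimates for the degree}\label{s:tech}

Let $0=\Gamma_0<\Gamma_1<\cdots$ be the points of a Poisson process of rate one, and put
\[
\xi_v=\Gamma_{mv}-\Gamma_{m(v-1)},\qquad W_v=\sqrt{\Gamma_{mv}},\qquad w_v=W_v-W_{v-1}.
\]
The $\xi_v$ are independent copies of a $\mathrm{Gamma}(m,1)$ variable $\xi$. Give each vertex $u$ a list of $m$ \emph{slots}. Given $\Gamma$, the $i$-th slot of $u$ draws a uniform point of $(0,\sqrt{\Gamma_{m(u-1)+i}}\,]$, independently of all other slots. It \emph{points to} the vertex $v\le u$ whose interval $(W_{v-1},W_v]$ contains this point, and we say that $u$ \emph{owns} the resulting edge.

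Bollob\'as and Riordan \cite{BR04} showed that the edges owned by $1,\dots,n$ form a graph with the law of $G_n$. In their statement the numbers $\sqrt{\Gamma_k}$ are replaced by the order statistics of $mn$ samples with density $2x$ on $[0,1]$. These have the law of $\sqrt{\Gamma_k/\Gamma_{mn+1}}$, and the common factor plays no role.

By Borel--Cantelli, almost surely
\[
\Gamma_k=k+O(k^{2/3}),\qquad v^{-2/3}\le\xi_v\le2\log v\quad\text{for all large }v.
\]
The lower bound on $\xi_v$ uses $m\ge2$. By the strong law, the empirical measure of $(v/n,\xi_v)_{v\le n}$ converges weakly to the product of Lebesgue measure and the law of $\xi$. The strong law also applies to $\varphi(\xi_v)$ for the countably many integrable functions $\varphi\ge0$ used below. One of them is $(1+\xi)^2/\xi$, which is integrable because $m\ge2$.

\emph{From now on we fix a realization of $\Gamma$ with these properties.} All probabilities are conditional on it, and constants may depend on it. The theorems follow from their conditional versions by dominated convergence.

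For $v<u$ we have
\begin{equation}\label{eq:edge}
w_v\simeq\frac{\xi_v}{2\sqrt{mv}},\qquad
\Pd(\text{a given slot of $u$ points to }v)\simeq\frac{\xi_v}{2m\sqrt{uv}}.
\end{equation}
Here $\simeq$ means that the ratio is bounded above and below and equals $1+O(v^{-1/3})$. For $v=u$ the second formula holds as an upper bound. Summation by parts gives
\begin{equation}\label{eq:lln}
\begin{split}
\sum_{a\le v\le b}\frac{\varphi(\xi_v)}v&=(\Ed\varphi(\xi)+o(1))\log\frac ba+o(1)\qquad(a\to\infty,\ b\ge a),\\
\sum_{v\le b}\frac{\varphi(\xi_v)}{\sqrt v}&=(2\Ed\varphi(\xi)+o(1))\sqrt b\qquad(b\to\infty).
\end{split}
\end{equation}
In particular, for all large $k$ and all $u\ge k$,
\begin{equation}\label{eq:hit}
\Pd(\text{a given slot of $u$ points to some $v\le k$ with }\xi_v\ge1)\ge c\sqrt{k/u}.
\end{equation}

A vertex calls along a given half-edge with probability $1/D(v)$, so we need negative moments of the degrees. For a set $\cE$ of at most $\log^2n$ slots, let $X_v^{\cE}$ count the slots outside $\cE$ that are owned by vertices in $(v,n]$ and point to $v$. Then $D(v)\ge m+X_v^{\cE}$. For $j=0,1,2$ define
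\[
\psi_j(v)=\max_{\cE}\Ed\big[(m+X_v^{\cE})^{-j}\big].
\]
For $x\in(0,1)$, let $Y_x$ have the law
\[
\Pd(Y_x=k)=\binom{k-1}{m-1}x^{m/2}(1-\sqrt x)^{k-m},\qquad k\ge m.
\]
The substitution $x=y^2$ and the Beta integral give
\begin{equation}\label{eq:beta}
\int_0^1\Pd(Y_x=k)\frac{dx}x=\frac2k,\qquad\text{and hence}\qquad\int_0^1\Ed[Y_x^{-2}]\frac{dx}x=2\zeta_m.
\end{equation}

\begin{lemma}\label{l:deg}
The following hold uniformly in the sets $\cE$.
\begin{enumerate}[(a)]
\item For any exponents $j_v\in\{0,1,2\}$, we have $\Ed\prod_v(m+X_v^{\cE})^{-j_v}\le\prod_v\psi_{j_v}(v)$.
\item For $v\le n/2$, we have $\psi_2(v)\le\psi_1(v)\le C\xi_v^{-1}\sqrt{v/n}$.
\item For $\e>0$ and bounded continuous $\chi:[\e,1]\times\N\to\mathbb R$,
\[
\frac1n\sum_{\e n<v\le n}\Ed\,\chi(v/n,m+X_v^{\cE})\longrightarrow\int_\e^1\Ed\,\chi(x,Y_x)\,dx,
\]
even if $\cE$ depends on $v$.
\end{enumerate}
\end{lemma}

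\begin{proof}
(a) This is the negative dependence of balls in bins \cite{DR98}. For $j\ge1$, the function $X\mapsto(m+X)^{-j}$ is a positive mixture of the functions $z^X$ with $z\in(0,1)$. So it suffices to show $\Ed\prod_vz_v^{X_v^{\cE}}\le\prod_v\Ed z_v^{X_v^{\cE}}$. Both sides factor over slots. For a slot that is counted in $X_v^{\cE}$ with probability $p_v$, the required inequality is $1-\sum_vp_v(1-z_v)\le\prod_v(1-p_v(1-z_v))$.

(b) A sum $X$ of independent indicators satisfies
\[
\Ed(1+X)^{-1}=\int_0^1\Ed z^X\,dz\le\int_0^1e^{-(1-z)\Ed X}dz\le1/\Ed X.
\]
By \eqref{eq:edge}, the slots owned by $(n/2,n]$ give $\Ed X_v^{\cE}\ge c\,\xi_v\sqrt{n/v}$.

(c) For $v>\e n$, the variable $X_v^{\cE}$ is a sum of at most $mn$ independent indicators, each of mean $O(n^{-1}\log n)$. Its mean is $\xi_v(\sqrt{n/v}-1)+o(1)$. It is therefore within total variation distance $o(1)$ of a Poisson variable with mean $\xi_v(\sqrt{n/v}-1)$. The Poisson law with mean $\xi(x^{-1/2}-1)$, averaged over $\xi$, is the law of $Y_x-m$. The weak convergence of the empirical measure completes the proof.
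\end{proof}

\section{Lower bound for the spreading time: proof of Theorem~\ref{t:lower}}\label{s:lower}

The proof is a first moment argument for the following objects.

\begin{definition}[Route]
A \emph{route} from $v_0$ to $v_k$ consists of a path in $G_n$ with distinct vertices $v_0,\dots,v_k$ and edges $e_1,\dots,e_k$, a \emph{caller} at one end of each edge, and times $s_1<\dots<s_k$ such that the caller of $e_i$ calls along $e_i$ at time $s_i$.
\end{definition}

A vertex other than $U$ lies in $I_t$ if and only if there is a route from $U$ to it with $s_k\le t$.

Given $G_n$, the expected number of routes with prescribed edges and callers, and with $(s_1,\dots,s_k)$ in a set $\mathcal S$, is $|\mathcal S|\prod_i1/D(\text{caller of }e_i)$. Here $|\mathcal S|$ is the Lebesgue measure of $\mathcal S$ for the asynchronous protocol and its cardinality for the synchronous one.

Now prescribe only the vertices, and the owner and the caller of each edge, with $k\le\log^2n$. Sum over the slots used, and apply \eqref{eq:edge} and Lemma~\ref{l:deg}(a) with $\cE$ the set of these slots. The expected number of routes is at most
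\begin{equation}\label{eq:route}
|\mathcal S|\,\frac{n^{o(1)}}{\sqrt{v_0v_k}}\prod_{0<i<k}\phi(v_i),\qquad
\phi(v)=(1+Cv^{-1/3})\frac{(m)_a\,\xi_v^{2-a}\,\psi_b(v)}{2mv}.
\end{equation}
In this formula the inner vertex $v$ owns $a$ of its two edges and is the caller of $b$ of them. With $\psi_b$ replaced by $1$, the bound holds for every $k$. We call an inner vertex \emph{passive} if $b=0$. Two passive vertices are never consecutive, since each edge has a caller. By \eqref{eq:lln} and Lemma~\ref{l:deg}(b),
\begin{equation}\label{eq:crude}
\sum_{v\le n}\phi(v)\le C\log n\quad\text{if }b=0,\qquad\sum_{v\le n}\phi(v)\le C\quad\text{if }b\ge1.
\end{equation}

These bounds suffice for the synchronous protocol. For the asynchronous one we need the next lemma, whose proof we postpone.

\begin{lemma}[Routes below a barrier]\label{l:barrier}
Consider the asynchronous protocol. Fix $B>\alpha$ and $\gamma\in(0,1)$, and let $T=O(\sqrt{\log n})$. Let $\lambda$ be a $B$-Lipschitz function on $[0,T]$, and put
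\[
L(s)=\lambda(s)^2/B,\qquad\Lambda(s)=\int_0^s\lambda(r)\,dr.
\]
Assume that $\lambda>0$ and $c\log n\le L\le(1-\gamma)\log n$ on $[0,T]$. Call a route \emph{admissible} if $k\le\log^2n$ and $v_i\ge ne^{-L(s_i)}$ for $0<i<k$. Then, uniformly in $x,y\in[n]$ and $s\le T$, the expected number of admissible routes from $x$ to $y$ with $s_k\in ds$ is at most
\[
n^{o(1)}(xy)^{-1/2}e^{\Lambda(s)}\,ds.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
It suffices to show that a.a.s.\ there is no route from $x$ to $y$ by time $(1-\gamma)t_n$, uniformly in distinct $x,y\ge n/\log n$.

\smallskip
\noindent\underline{Synchronous protocol.} A route with $k$ edges has at most $k/2$ passive vertices, and there are $4^k$ choices of owners and callers. By \eqref{eq:route} and \eqref{eq:crude}, the expected number of routes from $x$ to $y$ within $T\le\log n$ rounds is at most
\[
n^{-1+o(1)}\sum_k\binom Tk(C\sqrt{\log n})^k=n^{-1+o(1)}(1+C\sqrt{\log n})^T.
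\]
For $T=\lfloor(1-\gamma)t_n\rfloor$ this is $n^{-\gamma+o(1)}$.

\smallskip
\noindent\underline{Asynchronous protocol.} Fix $B>\alpha$ and $\gamma\in(0,1/2)$, and put
\[
\sigma=\sqrt{B^{-1}\log n},\qquad T=2(1-2\gamma)\sigma,\qquad\lambda(s)=B\big(\gamma\sigma+\min(s,T-s)\big).
\]
Then $\gamma^2\log n\le L\le(1-\gamma)^2\log n$, and direct integration gives
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\tfrac12L(s)-\tfrac12\gamma^2\log n\quad(s\le T/2),\qquad\Lambda(T)=(1-2\gamma)\log n.
\end{equation}

The expected number of routes from $x$ with exactly $k=\lfloor\log^2n\rfloor$ edges and $s_k\le T$ is at most $n(CT\log n)^k/k!=o(1)$. So a.a.s.\ all routes from $x$ up to time $T$ have at most $\log^2n$ edges.

Suppose that such a route has $v_i<ne^{-L(s_i)}$ for some $i\ge1$ with $s_i\le T/2$. Stopped at the first such $i$, it is admissible. By Lemma~\ref{l:barrier} and \eqref{eq:Lambda}, the expected number of these stopped routes is at most
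\[
n^{o(1)}\int_0^{T/2}e^{\Lambda(s)}\sum_{v<ne^{-L(s)}}(xv)^{-1/2}\,ds\le n^{-\gamma^2/2+o(1)}.
\]
So a.a.s.\ there are none. Given $G_n$, the law of the calls is invariant under $s\mapsto T-s$. Hence the same conclusions hold for the time-reversed routes from $y$.

On these events, every route from $x$ to $y$ with $s_k\le T$ is admissible. For inner vertices with $s_i\le T/2$ this is immediate. If $s_i>T/2$, the reversed route reaches $v_i$ at time $T-s_{i+1}<T-s_i<T/2$, and $L(T-s_{i+1})\le L(T-s_i)=L(s_i)$.

By Lemma~\ref{l:barrier} and \eqref{eq:Lambda}, the expected number of admissible routes from $x$ to $y$ is at most $n^{-1+o(1)}e^{\Lambda(T)}=n^{-2\gamma+o(1)}$. Since $T/t_n$ tends to $1$ as $B\downarrow\alpha$ and $\gamma\downarrow0$, the theorem follows.
\end{proof}

We now prove the lemma.

\begin{proof}[Proof of Lemma~\ref{l:barrier}]
Fix a small $\e>0$. Call $v$ \emph{old} if $v\le\e n$ and \emph{young} otherwise. An \emph{anchor} of a route is an inner vertex that is old and passive. We sum \eqref{eq:route} over each inner vertex separately, using three estimates.
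\begin{itemize}
\item The sum of $\phi$ over the possible anchors reached at time $s$ is at most $(\frac{m+1}2+o(1))L(s)$. This follows from \eqref{eq:lln}, because $ne^{-L(s)}\ge n^\gamma$ and $(m)_a\Ed\xi^{2-a}\le m(m+1)$ for $a=0,1,2$.
\item The sum over old vertices with $b\ge1$ is at most $C\sqrt\e$, by Lemma~\ref{l:deg}(b) and \eqref{eq:lln}.
\item The sum over young vertices is at most $C_\e$. If $a=b=2$, it is at most $(m-1)\zeta_m+o(1)$, by Lemma~\ref{l:deg}(c) and \eqref{eq:beta}.
\end{itemize}

Cut the route at its anchors. Consider a piece that leads from an anchor reached at time $s-\ell$ to the next anchor, reached at time $s$. Let $r$ be the number of vertices strictly between them, so that $r\ge1$. The $r$ intermediate call times range over a set of measure $\ell^r/r!$.

If $r=1$, the middle vertex is the caller of both edges. If it is young, it also owns both edges, because edges point to older vertices. Thus, after summing over owners, callers and vertices, and including the factor of the final anchor, the piece has weight at most $L(s)Q(\ell)$, where
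\[
Q(\ell)=\alpha'\ell+\sum_{r\ge2}\frac{(C_\e\ell)^r}{r!},\qquad
\alpha'=\frac{m+1}2(m-1)\zeta_m+C\sqrt\e=\alpha+C\sqrt\e.
\]
We choose $\e$ so that $\alpha'<B$. The piece up to and including the first anchor, and the piece after the last anchor, each have weight at most $C\log n\cdot e^{C_\e T}=n^{o(1)}$. The same bound holds for a route without anchors.

Let $\omega(s)$ be the total weight of the initial parts of routes that end at an anchor reached at time $s$. Then
\begin{equation}\label{eq:renewal}
\omega(s)\le n^{o(1)}+L(s)\int_0^sQ(\ell)\,\omega(s-\ell)\,d\ell.
\end{equation}
The difference $\Lambda(s)-\Lambda(s-\ell)$ is at least $(\lambda(s)-B)\ell$ for $\ell\le1$, and at least $c\ell\sqrt{\log n}$ for all $\ell\le s$. Therefore, uniformly in $s$,
\[
L(s)\int_0^sQ(\ell)e^{\Lambda(s-\ell)-\Lambda(s)}d\ell\le L(s)\frac{\alpha'+o(1)}{\lambda(s)^2}=\frac{\alpha'}B+o(1).
\]
The supremum $M$ of $\omega(s)e^{-\Lambda(s)}$ over $[0,T]$ is finite, since the number of edges is bounded. By \eqref{eq:renewal} it satisfies $M\le n^{o(1)}+(\alpha'/B+o(1))M$, so $M\le n^{o(1)}$. Appending the last piece, and including the factor $n^{o(1)}(xy)^{-1/2}$ from \eqref{eq:route}, proves the lemma.
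\end{proof}

\section{Upper bound for the spreading time: proof of Theorem~\ref{t:upper}}\label{s:upper}

Define the \emph{core} by
\[
\cC=\{v\le n:\sqrt n\,w_v\ge\log^2n\}.
\]
By \eqref{eq:edge} and the bounds on $\xi_v$, for large $n$ the core contains all $v\le n^{1/3}$ and is contained in $[1,Cn/\log^2n]$. We prove the following statement, which implies Theorem~\ref{t:upper} and is used again in Section~\ref{s:all}.

\begin{proposition}\label{p:core}
For both protocols and every $\gamma>0$, a.a.s.\ $\cC\cup\{U'\}\subseteq I_{(1+\gamma)t_n}$.
\end{proposition}

For a constant $K$, let $N=\lfloor n/K\rfloor$ and $H=[N]$. Let $\pi$ be the probability measure on $H$ given by
\[
\pi(x)=\frac{w_x}{W_N}\simeq\frac{\xi_x}{2m\sqrt{xN}}.
\]
A \emph{bridge} is a vertex outside $H$ with exactly two slots pointing into $H$. Their targets are the \emph{ends} of the bridge. We need two lemmas, which are proved at the end of the section.

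\begin{lemma}[Number of bridges]\label{l:bridges}
For $\gamma>0$ and $k_0\ge m$ there is $K$ such that a.a.s., for every $m\le k\le k_0$, at least $(1-\gamma)m(m-1)N/k$ bridges have degree $k$.
\end{lemma}

\begin{lemma}[Weight below a threshold]\label{l:F}
Let $(Z_x)_{x\in H}$ be independent exponential variables of mean one, and put
\[
F(\theta)=N\sum_{x\in H}\pi(x)\mathbf 1\{Z_x\le\pi(x)\theta\},\qquad h(\theta)=\min\{\log\theta,\log(N/\theta)\}.
\]
Let $\gamma>0$. If the constant $\theta_0$ is large enough, then for large $n$, with probability at least $1-\gamma$,
\begin{equation}\label{eq:F}
F(\theta)\ge(1-\gamma)\frac{m+1}{2m}\,\theta\,h(\theta)\qquad\text{for all }\theta\in[\theta_0,N/\theta_0].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:core}]
Fix a small $\gamma$. It suffices to prove the inclusion at time $(1+C\gamma)t_n$ with probability at least $1-C\gamma$. Choose $k_0$ with $\sum_{k=m}^{k_0}k^{-3}\ge(1-\gamma)\zeta_m$, then $K$ from Lemma~\ref{l:bridges}, and then a large $\theta_0$.

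\smallskip
\noindent\underline{Entering and leaving $H$.} Call $x\in H$ \emph{big} if $N\pi(x)\ge\theta_0^2$. The big vertices include all $x\le n^{1/3}$, and all $x\le cn$ with $\xi_x\ge1$, for some $c=c(K,\theta_0)$. Starting from $U$, follow the first slot of each vertex until a big vertex $z$ is met. Define $z'$ from $U'$ in the same way.

By \eqref{eq:hit}, each step succeeds with probability bounded below. By \eqref{eq:edge} and \eqref{eq:lln}, for the $i$-th vertex $u_i$ of a chain, with $i$ fixed, the variables $n/u_i$ and $\xi_{u_i}$ are tight. Hence $D(u_i)$ is tight, and the chain a.a.s.\ meets no loop in a bounded number of steps. So there is a constant $r$ such that both chains end within $r$ steps with probability at least $1-\gamma$. On this event the rumor crosses each chain, in either direction, in a tight amount of time. It remains to carry the rumor from $z$ to $\cC\cup\{z'\}$.

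Condition on the two chains. For each slot owned by a vertex outside $H$, condition also on whether it points into $H$, and on its target if it does not. This determines the bridges and their degrees. Discard the at most $2r$ bridges that lie on the chains. The ends of the remaining bridges are independent with law $\pi$.

By Lemma~\ref{l:bridges}, we may a.a.s.\ keep, for each $m\le k\le k_0$, an independent Poisson number of bridges of degree $k$ with mean $(1-2\gamma)m(m-1)N/k$. We use only these bridges.

\smallskip
\noindent\underline{Asynchronous protocol.} Calls along an edge $\{u,v\}$ occur at rate $1/D(u)+1/D(v)$, independently for different edges. So $(I_t)$ has the law of the growing ball of first passage percolation with independent exponential edge lengths of these rates. In particular, the two edges joining a bridge of degree $k$ to its ends have total length at most $k(E+E')$, with $E,E'$ independent standard exponentials. This variable has density $k^{-2}se^{-s/k}\ge k^{-2}se^{-s}$.

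After thinning, we obtain a multigraph on $H$ in which the lengths of the links between distinct $x$ and $y$ form a Poisson process of intensity $N\pi(x)\pi(y)g(s)\,ds$, independently for different pairs. Here
\[
g(s)=Ase^{-s},\qquad A=2(1-3\gamma)m(m-1)\zeta_m.
\]
Let $\tau_x$ be the distance from $z$ to $x$ in this multigraph, and define
\[
\Theta(t)=N\sum_{x\in H}\pi(x)\int_0^{(t-\tau_x)^+}g(s)\,ds.
\]
Explore the multigraph in order of distance from $z$. Given the past, each vertex $y$ not yet reached is reached at rate $N\pi(y)\sum_{\tau_x<t}\pi(x)g(t-\tau_x)=\pi(y)\Theta'(t)$, independently of the others. As in \cite{Sel83}, we may therefore construct the distances from independent exponential thresholds, with $y\ne z$ reached as soon as $\pi(y)\Theta(t)\ge Z_y$. It follows that
\begin{equation}\label{eq:sellke}
\Theta(t)=\int_0^tg(s)\,N\pi(\{x:\tau_x\le t-s\})\,ds\ge\int_0^tg(s)F(\Theta(t-s))\,ds.
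\end{equation}
The function $\Theta$ is continuous and non-decreasing. Since $z$ is big, $\Theta(1)\ge\theta_0$ when $\theta_0$ is large.

Assume \eqref{eq:F}. Take $[\theta_1,\theta_2]\subseteq[\theta_0,N/\theta_0]$, let $h_*$ be the minimum of $h$ on this interval, and put
\[
\kappa=(1-\gamma)\frac{m+1}{2m}h_*,\qquad\lambda=\sqrt{2(1-5\gamma)\alpha h_*}.
\]
We have $A\kappa\ge2(1-4\gamma)\alpha h_*$, and $\int_0^1g(s)e^{-\lambda s}ds\sim A/\lambda^2$ as $\lambda\to\infty$. Since $h_*\ge\log\theta_0$, for large $\theta_0$ we get
\begin{equation}\label{eq:super}
\kappa\int_0^1g(s)e^{-\lambda s}\,ds>1.
\end{equation}

Suppose that $\Theta(t_0)\ge\theta_1$, and let $\vartheta(t)=\theta_1\exp(\lambda(t-t_0-1)^+)$. We claim that $\Theta(t)\ge\vartheta(t)$ for $t\ge t_0$ as long as $\vartheta(t)\le\theta_2$. This is clear for $t\le t_0+1$. If it holds on $[t_0,t]$ with $t\ge t_0+1$, then \eqref{eq:sellke}, \eqref{eq:F} and \eqref{eq:super} give
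\[
\Theta(t)\ge\kappa\int_0^1g(s)\vartheta(t-s)\,ds\ge\vartheta(t)\,\kappa\int_0^1g(s)e^{-\lambda s}\,ds>\vartheta(t).
\]
The claim follows by continuity. Thus $\Theta$ passes from $\theta_1$ to $\theta_2$ in time at most $1+\lambda^{-1}\log(\theta_2/\theta_1)$.

Split $[\theta_0,N/\theta_0]$ into $O(\log\log n)$ intervals on each of which $h$ varies by a factor at most $1+\gamma$. Adding the times, $\Theta$ reaches $N/\theta_0$ by time
\[
O(\log\log n)+(1+C\gamma)\int_1^N\frac{d\theta}{\theta\sqrt{2\alpha h(\theta)}}.
\]
The integral equals $2\sqrt{\alpha^{-1}\log N}\le t_n$.

\smallskip
\noindent\underline{Synchronous protocol.} Reserve $\lceil\sqrt{\log n}\rceil$ rounds for each of the two chains, and count rounds from the end of the first reserved period. Use only the bridges of degree $m$, and order the two ends of each by their slots. A bridge is \emph{open at step $j$} if it calls along its first slot into $H$ in round $2j-1$ and along its second in round $2j$. This has probability $m^{-2}$.

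Let $J_0=\{z\}$. Let $J_j$ consist of the vertices outside $J_0\cup\dots\cup J_{j-1}$ that are the second end of a bridge which has its first end in $J_{j-1}$ and is open at step $j$. The vertices of $J_j$ are informed by round $2j$. Different steps examine disjoint sets of bridges. So, given the past, each remaining $y$ joins $J_j$ independently with probability $1-\exp(-c_0N\pi(J_{j-1})\pi(y))$, for a constant $c_0>0$.

We can again use thresholds. With $\Theta_j=c_0N\pi(J_0\cup\dots\cup J_{j-1})$, a vertex $y\ne z$ is reached by step $j$ if and only if $Z_y\le\pi(y)\Theta_j$. Hence $\Theta_1\ge\theta_0$ and $\Theta_{j+1}\ge c_0F(\Theta_j)$.

On the event \eqref{eq:F}, each step multiplies $\Theta_j$ by at least $ch(\Theta_j)\ge2$, until it exceeds $N/\theta_0$. So only $O(\log n/(\log\log n)^2)$ of these steps have $h(\Theta_j)\le\log n/(\log\log n)^2$. Each of the others multiplies $\Theta_j$ by at least $(\log n)^{1-o(1)}$. Thus $N/\theta_0$ is reached within $(1+o(1))\log n/\log\log n$ steps, that is, within $(1+o(1))t_n$ rounds.

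\smallskip
\noindent\underline{Conclusion.} In both cases, by time $(1+C\gamma)t_n$ every $y\in H$ with $Z_y\le N\pi(y)/\theta_0$ is informed. This includes $z'$ with probability at least $1-e^{-\theta_0}$. It a.a.s.\ includes all of $\cC$, because $\cC\subseteq H$, $N\pi(y)\ge c\log^2n$ on $\cC$, and a.a.s.\ $\max_yZ_y\le2\log n$. The rumor then follows the second chain from $z'$ to $U'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bridges}]
A slot of the vertex $u=xn>N$ points into $H$ with probability $(1+o(1))(Kx)^{-1/2}$, and it forms a loop with probability $o(1)$. The slots of $u$ are independent of the edges that $u$ receives from later vertices. By Lemma~\ref{l:deg}(c), the expected number of bridges of degree $k$, divided by $N$, converges to
\[
\binom m2\int_{1/K}^1\big(1-(Kx)^{-1/2}\big)^{m-2}\,\Pd(Y_x=k)\frac{dx}x.
\]
As $K\to\infty$, this increases to $m(m-1)/k$ by \eqref{eq:beta}. Changing the target of one slot changes the number of such bridges by at most $3$. By the bounded differences inequality, this number is a.a.s.\ within $n^{2/3}$ of its mean.
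\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:F}]
Let $\e>0$ be small, and choose an integer $b$ with $\Ed[\xi^2;\xi\le b]\ge(1-\e)m(m+1)$. Fix $\theta\in[\theta_0,N/\theta_0]$ and write $h=h(\theta)$. In the sum defining $F(\theta)$, keep only the $x$ with $\xi_x\le b$ and $x\ge Ne^{-2(1-\e)h}$. These satisfy
\[
x\ge N^\e,\qquad N\pi(x)\le Cbe^{(1-\e)h},\qquad\pi(x)\theta\le Cbe^{-\e h}.
\]
By \eqref{eq:lln}, for large $\theta_0$ and $n$, the restricted sum has mean
\[
\mu\ge(1-\e)\theta N\sum_x\pi(x)^2\ge(1-4\e)\,\theta\,\frac{m(m+1)}{4m^2}\,2h.
\]
Its variance is at most $Cbe^{(1-\e)h}\mu$, and $\mu\ge c\theta\ge ce^h$. By Chebyshev's inequality, it falls below $(1-\e)\mu$ with probability at most $C_\e e^{-\e h}$.

The sum of these probabilities over the points $\theta_0(1+\e)^j$ in $[\theta_0,N/\theta_0]$ is at most $C_\e\theta_0^{-\e}$. Since $F$ is non-decreasing, the bound extends to the whole interval at the cost of a factor $1-2\e$. Taking $\e$ small and then $\theta_0$ large gives \eqref{eq:F}.
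\end{proof}

\section{The last vertex: proof of Theorem~\ref{t:all}}\label{s:all}

Call a vertex \emph{light} if it is not in $\cC$. Put $\Delta=\log^3n$ and $k_1=\lceil\log^8n\rceil$. As before, we state two lemmas, deduce the theorem, and then prove the lemmas.

\begin{lemma}[Light vertices are sparse]\label{l:sparse}
Fix $k_0$. A.a.s.\ the following hold.
\begin{enumerate}[(a)]
\item Every light vertex has degree at most $\Delta$.
\item Every connected set $S$ of at most $2k_1$ light vertices spans at most $1.001|S|$ edges.
\item At most $(\log n)^{C}$ vertices, called \emph{exceptional}, lie in a connected set of at most $k_0$ light vertices that spans a cycle. Here $C$ depends on $k_0$.
\end{enumerate}
\end{lemma}

Let $M>2m$ be an integer. A \emph{single trap} is a vertex of degree $m$ all of whose edges lead to vertices of degree at least $M$. A \emph{double trap} is a pair of vertices of degrees $m$ and $m+1$, joined by one edge, all of whose other edges lead to vertices of degree at least $M$. Distinct traps are disjoint and non-adjacent.

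\begin{lemma}[Number of traps]\label{l:traps}
For every large $M$, a.a.s.\ $G_n$ contains at least $c_Mn$ traps of each kind.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Fix $\gamma\in(0,1)$.

\smallskip
\noindent\underline{Lower bound.} Condition on $G_n$. Call a trap \emph{silent} if no call crosses its boundary up to time $t=\lfloor(1-\gamma)\beta^{-1}\log n\rfloor$.

In the asynchronous protocol, each single trap is silent with probability at least $e^{-(1+m/M)t}$, and these events are independent. In the synchronous protocol, each double trap is silent with probability at least
\[
\Big(\frac{1-2m/M}{m(m+1)}\Big)^t.
\]
These events are pairwise non-positively correlated. Indeed, an outside vertex that calls into two traps with probabilities $p$ and $q$ avoids both with probability $1-p-q\le(1-p)(1-q)$.

For large $M$, Lemma~\ref{l:traps} shows that the expected number of silent traps tends to infinity. By Chebyshev's inequality there are a.a.s.\ at least two. One of them does not contain $U$, so $T_n>t$.

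\smallskip
\noindent\underline{Upper bound.} By Proposition~\ref{p:core}, the core is a.a.s.\ informed by a deterministic integer time $t_*=o(\log n)$.

For a light vertex $v$, define the \emph{push process} as follows. It starts from $S=\{v\}$. Whenever a member of $S$ calls a light vertex outside $S$, that vertex joins $S$, as long as $|S|<k_1$. Vertices called in the same round join one at a time. The process \emph{succeeds} when a member calls a core vertex.

Run this process with the calls of $(t_*,t_*+t]$ in reversed order, which does not change their law. If it succeeds, then in the original order the rumor is pulled from the core to $v$. So it suffices to show that, on the event of Lemma~\ref{l:sparse}, the probabilities of not succeeding by time $(1+\gamma)\beta^{-1}\log n+\gamma\log n+O(1)$ have sum $o(1)$ over $v$. We follow the process through three stages, each of which also ends if the process succeeds. The constant $k_0$ is chosen in the second stage.

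\emph{Stage 1: reaching size $k_0$.} For $x\in S$, let $b(x)$ be the fraction of the half-edges at $x$ whose edge lies inside $S$. Suppose that $v$ is not exceptional. Then $S$ spans a tree as long as $|S|\le k_0$. If $|S|=1$, then $b(v)=0$. Otherwise each leaf has $b\le1/m$.

In the asynchronous protocol, calls leave $S$ at rate $\sum_{x\in S}(1-b(x))\ge1$, since a tree with an edge has two leaves and $m\ge2$.

In the synchronous protocol, no call leaves $S$ in a given round with probability $\prod_{x\in S}b(x)$. If $|S|\ge2$, let $j\ge1$ be the number of neighbors in $S$ of the oldest vertex of $S$. All $m$ slots of that vertex point outside $S$, and the tree has at least $j$ leaves other than it. So
\[
\prod_{x\in S}b(x)\le\frac j{j+m}\cdot\frac1{m^j}\le\frac1{m(m+1)}.
\]

In both protocols, Stage 1 therefore lasts longer than $t$ with probability at most $Ct^{k_0}e^{-\beta t}$. For $t=(1+\gamma)\beta^{-1}\log n$ this is $n^{-1-\gamma+o(1)}$.

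If $v$ is exceptional, Lemma~\ref{l:sparse}(b) still shows that some member $x$ has a slot pointing outside $S$, and then $1-b(x)\ge1/(3k_0)$. The same probability is now at most $n^{-c}$, which suffices by Lemma~\ref{l:sparse}(c).

\emph{Stage 2: reaching size $k_1$.} Let $k=|S|\in[k_0,k_1)$. By Lemma~\ref{l:sparse}(b), at least $(1-1.001/m)k\ge0.49k$ members have a slot pointing outside $S$. Also, at most $0.21k$ members have ten or more half-edges inside $S$. So at least $k/4$ members have $1-b\ge1/10$.

In the next unit of time, each of these members independently makes a call, the first of which leaves $S$, with probability at least $1/20$. With probability at least $1-e^{-ck}$ there are at least $k/100$ such first calls. Suppose that none reaches the core and that they reach $i$ distinct vertices. Lemma~\ref{l:sparse}(b), applied to $S$ together with these vertices, gives
\[
k-1+k/100\le1.001(k+i),
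\]
so $i\ge k/200$ when $k_0$ is large.

Thus each unit of time ends the stage, or multiplies $|S|$ by at least $1.005$, except with conditional probability $e^{-ck_0}$. Only $O(\log\log n)$ such multiplications are needed. So Stage 2 lasts longer than $\ell=\lceil\gamma\log n\rceil$ with probability at most $2^{\ell}e^{-ck_0\ell/2}$. We choose $k_0$ so that this is at most $n^{-2}$.

\emph{Stage 3: hitting the core.} Here we also use the randomness of the graph. Reveal the edges at a vertex only when it joins $S$, starting with its own slots. The push process depends only on the revealed edges and on the calls. Call a slot of the joining vertex \emph{fresh} if it has not been revealed before.

A fresh slot is known only to avoid the earlier members, which are light. Every $x\le cn/\log^4n$ with $\xi_x\ge1$ is in the core, and light vertices exceed $n^{1/3}$. So, by \eqref{eq:hit}, a fresh slot points to the core with conditional probability at least $c/\log^2n$.

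Slots that are not fresh give edges inside $S$. By Lemma~\ref{l:sparse}(b), at least $0.9k_1$ fresh slots have been revealed when $|S|=k_1$. By Chernoff's bound, the probability that this many are revealed and fewer than $\log^5n$ of them point to the core is at most $n^{-2}$.

Otherwise at least $m^{-1}\log^5n$ members have an edge to the core. Each calls along it in the next unit of time with probability at least $1/(2\Delta)$, independently. They all fail with probability at most $\exp(-\log^2n/(2m))\le n^{-2}$.

Summing the failure probabilities over $v$ gives $o(1)$. Since $\gamma$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sparse}]
For light $u$ and $v$, possibly equal, the expected number $q(u,v)$ of edges between them is at most $C\log^2n/\sqrt{n\max(u,v)}$. Light vertices exceed $n^{1/3}$, so for large $n$
\begin{equation}\label{eq:q}
\sum_{v\text{ light}}q(u,v)\le\Delta,\qquad q(u,v)\le\Delta n^{-2/3},\qquad q(u,v)\le\frac{\Delta}{(nu)^{1/4}(nv)^{1/4}}.
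\end{equation}
By independence of the slots, the expected number of copies of a prescribed multigraph on prescribed light vertices is at most the product of the $q$'s over its edges.

(a) A light vertex has expected degree $O(\log^2n)$. Apply Chernoff's bound and a union bound.

(b) A connected set of size $k$ with more than $1.001k$ edges contains a spanning tree and $s=\lfloor k/1000\rfloor+2$ further edges. There are at most $4^k$ shapes for the tree. By \eqref{eq:q}, the expected number of such configurations is at most
\[
n(4\Delta)^k(k^2\Delta n^{-2/3})^s\le n\,(n^{-2/3+o(1)})^s\le n^{-1/3+o(1)},
\]
where we used $k\le1000s$, $k\le2k_1$ and $s\ge2$. Now sum over $k\le2k_1$.

(c) By the last bound in \eqref{eq:q} and $\sum_{u\le n}(nu)^{-1/2}\le2$, the expected number of cycles of $j$ light vertices is at most $(2\Delta)^j$. An exceptional vertex is joined to such a cycle, with $j\le k_0$, by a path of at most $k_0$ light vertices. The claim follows from (a) and Markov's inequality.
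\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:traps}]
Let $O=\{v\in[n/M^4,2n/M^4]:\xi_v\ge1\}$, and take $x<y$ in $(n/2,n]$ with $\xi_x,\xi_y\in[1,2]$. Consider the event that the first slot of $y$ points to $x$, the other $2m-1$ slots of $x$ and $y$ point to distinct vertices of $O$, and no other slot points to $x$ or $y$. By \eqref{eq:edge}, it has probability at least $c_M/n$.

Given this event and the targets in $O$, the remaining slots are still independent. Each of those targets receives from them a number of edges with mean at least $cM^2$. For large $M$, all the targets therefore have degree at least $M$ with probability at least $1/2$, in which case $\{x,y\}$ is a double trap. Summing over $x$ and $y$, the expected number of double traps is at least $c_Mn$. The same computation with one vertex, all of whose slots point into $O$, applies to single traps.

Changing the target of one slot involves three vertices. It can create or destroy a trap only if the trap contains one of them, or is adjacent to one whose degree crosses the threshold $M$. So the number of traps changes by $O(M)$, and the bounded differences inequality completes the proof.
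\end{proof}

\section{Final comments}\label{s:final}

We close with two directions that our theorems do not cover.

\subsection*{Edge-steps and the affine version}
The asynchronous time is finite or infinite in the limit according to the behavior of the integral $\int d\theta/\sqrt{\theta F(\theta)}$. In the Barab\'asi--Albert graph, $F(\theta)/\theta$ is logarithmic and the integral diverges slowly. With a negative affine term, or with the edge-steps of \cite{ARS19} performed with a fixed probability in $(0,1)$, the degree exponent lies below $3$. We then expect $F(\theta)/\theta$ to grow like a power, and the rumor to reach most vertices in bounded time, as in \cite{FPS12}. We have not proved this. Edge-step functions tending slowly to one, and affine terms $\delta(t)$ tending slowly to zero, are natural candidates for intermediate orders.

\subsection*{The width of the jump}
Theorems~\ref{t:lower} and~\ref{t:upper} locate the jump of $|I_t|/n$ up to a factor $1+o(1)$. It would be interesting to find the next term of its location, and to decide whether the asynchronous time between two uniform vertices is tight around a deterministic sequence.

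\end{document}
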